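\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\mesh}{\mathcal M}
\newcommand{\edges}{\mathcal E}
\newcommand{\pat}{\widehat{\mathcal T}}
\renewcommand{\O}{\Omega}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Super-convergence of linear finite volume schemes]{Super-convergence of linear finite volume schemes: a general criterion, random grids, and a counter-example for the MPFA method}
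\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linearly exact finite volume schemes for diffusion equations are routinely observed to converge with order two in $L^2$ norm on rough meshes, although the theory of the non-symmetric ones only gives order one. We study this question for all linear, local, consistent and coercive schemes with cell or face unknowns, in dimensions two and three. On an arbitrary regular family of meshes, we prove that order two holds for all smooth solutions if and only if it holds for cubic polynomials. We then establish order two on centrally symmetric block-periodic meshes and, in mean square, on randomly perturbed grids. For random grids in dimension two the estimate contains a factor $|\ln h|^{1/2}$, which cannot be removed in general. Finally, we show that order two can fail without symmetry: for the Laplace operator, the Multi-Point Flux Approximation (MPFA) O-method has order exactly one on arbitrarily small periodic perturbations of the square grid.
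\end{abstract}

\maketitle

\section{Introduction}

The fluxes of a low-order finite volume scheme are exact on affine functions, and on a distorted mesh of size $h$ their relative error is of order $h$. The energy method accordingly gives a first-order error estimate. In computations, however, the cell values usually approach the exact solution at the rate $h^2$ in $L^2$ norm. This gain of one order is known as super-convergence.

Our model is the Dirichlet problem
\begin{equation}\label{base}
-\div(A\nabla u)=f\ \text{ in }\O,\qquad u=u_b\ \text{ on }\partial\O,
\end{equation}
under the assumptions
\begin{equation}\label{assump}
\begin{aligned}
&\O\subset\R^d\text{ is a bounded convex open polytope, } d\in\{2,3\},\\
&A\text{ is Lipschitz continuous, symmetric and uniformly elliptic on }\O.
\end{aligned}
\end{equation}
We parametrise the data by the solution: each $u\in H^2(\O)$ defines $f$ and $u_b$.

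The review \cite{review} records as a general observation that linearly exact schemes for \eqref{base} usually have order two. The evidence includes tests on \emph{rough} grids, whose distortion does not decrease with $h$. These are commonly generated by moving each vertex of a regular grid at random; see \cite{AEK} for the Multi-Point Flux Approximation (MPFA) O-method of reservoir simulation \cite{Aav}, and \cite{DTNNW} for schemes used in aerodynamics. The purpose of this paper is to determine when this observation is a theorem. We show that it is one on the usual randomly perturbed grids, that it is false in general, even for the O-method and the Laplace operator, and that on any family of meshes it is decided by finitely many polynomial solutions.

\medskip

The available proofs of super-convergence on general meshes rely on the consistency of the adjoint scheme. Droniou and Nataraj \cite{DN} obtained an improved $L^2$ estimate for gradient schemes. They deduced order two for Hybrid Mimetic Mixed (HMM) schemes under a local compensation condition, and for the two-point scheme on three classical families of triangulations. They also showed numerically that HMM schemes can lose this order if the cell points are shifted from the centres of mass, and they suggested that their estimate could apply to some MPFA schemes. For the symmetric variants of MPFA, order two is known on simplices and on $h^2$-perturbations of parallelograms \cite{WY}. On rough quadrilaterals these variants lose convergence, and the non-symmetric O-method is used instead. Under a coercivity condition, this method has order at least one \cite{KW,WXY}, as do all consistent and coercive finite volume schemes \cite{DPD}. We are not aware of a better estimate for it on rough grids, nor of a counter-example. For hyperbolic equations on periodic meshes, a gain of one order has been related to the mean of the truncation error on polynomials in \cite{BS}.

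\medskip

The difficulty is that the adjoint of a non-symmetric scheme is not consistent on a rough mesh, so that the Aubin--Nitsche argument gains nothing. We compute the defect of adjoint consistency exactly. It is a local operator which nearly vanishes on affine functions, and which therefore behaves as $h$ times a discrete Hessian. A discrete $H^2$ estimate, valid for all the schemes considered, lets us localise this operator and identify the $\cO(h)$ part of the error.

On periodic and random meshes we also borrow several ideas from homogenisation. Variance bounds for correctors through the sensitivity to local changes, and their use in two-scale expansions, go back to \cite{GO,GNO}. The treatment of boundary layers is in the spirit of \cite{Sus}. The obstruction that we find is analogous to the third-order tensor which limits the rate of homogenisation of equations in non-divergence form \cite{GTY}. None of the results in these references is needed in our proofs.

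\medskip

Our results are
\begin{itemize}
\item[(i)] a formula for the $L^2$ error up to $\cO(h^2)$, and a necessary and sufficient condition for super-convergence, on all regular meshes,
\item[(ii)] an optimal bound on the fluctuations of the error on random meshes,
\item[(iii)] super-convergence on periodic and random meshes with a central symmetry,
\item[(iv)] a counter-example for the O-method, with an explicit first-order term.
\end{itemize}

The main theorems are stated in Subsection \ref{sec:main}. Section \ref{sec:basic} contains notations and first-order estimates. Items (i) to (iv) are proved in Sections \ref{sec:L2} to \ref{sec:examples}, in this order. Section \ref{sec:concl} is a conclusion, and three technical lemmas are proved in an appendix, Section \ref{sec:appen}.

Two restrictions should be kept in mind. Coercivity is an assumption of our general theorems, as it is for the known first-order estimates; we verify it in the setting of Theorem \ref{th:mpfa}. Moreover, non-linear schemes and schemes written on two overlapping meshes, such as discrete duality finite volumes, are not covered.

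\subsection{Schemes, meshes and main results}\label{sec:main}

We use polytopal meshes as in \cite{DN}. A mesh consists of a set $\mesh$ of open cells, a set $\edges$ of convex planar faces, each interior face being shared by exactly two cells, and a point $x_K$ in each cell $K$. We denote by $h_K$ the diameter of $K$, by $\edges_K$ its set of faces, by $n_{K,\sigma}$ the outer unit normal on $\sigma\in\edges_K$, and by $x_\sigma$ the centre of mass of $\sigma$.

Fix $\theta\ge1$ and let $h\in(0,1]$. The mesh is \emph{regular} if each cell $K$ satisfies $h_K\le\theta h$, is star-shaped with respect to every point of $B(x_K,h_K/\theta)$, and has at most $\theta$ faces, all of measure at least $h_K^{d-1}/\theta$. It is \emph{quasi-uniform} if, in addition, $h_K\ge h/\theta$ for all $K$. The \emph{stencil} $S_K$ is the union of the cells that can be reached from $K$ by crossing at most $\theta$ faces.

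Cells and faces are called \emph{nodes}. Let $X=\R^{\mesh\cup\edges}$, and let $X_0$ be the subspace of vectors that vanish on the boundary faces. For $v\in X$, the function $\Pi v$ is equal to $v_K$ on $K$. For a continuous function $\phi$, the vector $I\phi$ has the value $\phi(x_i)$ at the node $i$. For $D\subset\R^d$, set
\[
\|v\|_{1,D}^2=\sum_{K\cap D\neq\emptyset}h_K^{d-2}\sum_{\sigma\in\edges_K}(v_\sigma-v_K)^2,\qquad \|v\|_1=\|v\|_{1,\O}.
\]

\begin{definition}[Finite volume scheme]\label{def:scheme}
A finite volume scheme on a regular mesh is a family of linear forms $F_{K,\sigma}:X\to\R$, for $K\in\mesh$ and $\sigma\in\edges_K$, with the following properties.
\begin{itemize}
\item[(F1)] Locality: $|F_{K,\sigma}(v)|\le\theta h_K^{d/2-1}\|v\|_{1,S_K}$ for all $v\in X$.
\item[(F2)] Consistency: for every affine function $\ell$,
\[
\big|F_{K,\sigma}(I\ell)+|\sigma|A(x_K)\nabla\ell\cdot n_{K,\sigma}\big|\le\theta h_K^d|\nabla\ell|.
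\]
\item[(F3)] Coercivity: $\|v\|_1^2\le\theta\,a_h(v,v)$ for all $v\in X_0$, where
\[
a_h(v,w)=\sum_{K\in\mesh}\sum_{\sigma\in\edges_K}F_{K,\sigma}(v)(w_K-w_\sigma).
\]
\end{itemize}
The approximation of $u\in H^2(\O)$ is the unique $u_h\in Iu+X_0$ such that
\begin{equation}\label{scheme}
a_h(u_h,w)=\int_\O f\,\Pi w\qquad\forall w\in X_0,
\end{equation}
and the error is $e[u]=u_h-Iu$.
\end{definition}

Equation \eqref{scheme} expresses the balance of the fluxes in each cell and their conservativity on each interior face. Neither symmetry nor a maximum principle is assumed. Cell-centred schemes are included, see Lemma \ref{lem:cc}. Note that $\Pi e[u]=(u_h)_K-u(x_K)$ on $K$, which is the error measured in numerical tests.

\begin{theorem}[Criterion for super-convergence]\label{th:cubic}
Assume \eqref{assump}. There is $C$, depending only on $\O$, $A$ and $\theta$, such that, for any finite volume scheme on any regular mesh and all $u\in W^{5,\infty}(\O)$,
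\[
\|\Pi e[u]\|_{L^2(\O)}\le C\|u\|_{W^{5,\infty}(\O)}\Big(h^2+\max_{|\alpha|\le3}\|\Pi e[x^\alpha]\|_{L^2(\O)}\Big).
\]
\end{theorem}

Thus, along any sequence of regular meshes, a scheme has order $p\le2$ for all smooth solutions if and only if it has order $p$ for the monomials of degree at most three. We next describe meshes on which order two holds.

\begin{definition}[Pattern]\label{def:pattern}
Let $\omega=(\omega_k)_{k\in\Z^d}$ be independent and identically distributed. A pattern is a mesh $\pat(\omega)$ of $\R^d$, defined for all values of $\omega$ and measurable, which is quasi-uniform with $h=1$, has triangular faces if $d=3$, and satisfies:
\begin{itemize}
\item $\pat(\omega_{\cdot+k})=\pat(\omega)-k$ for all $k\in\Z^d$,
\item the cells that meet $[0,1]^d$, with their faces and points, only depend on $(\omega_k)_{|k|\le\theta}$.
\end{itemize}
The pattern is \emph{periodic} if it does not depend on $\omega$. It is \emph{symmetric} if $\pat(\omega^N)$ and $-\pat(\omega^N)$ have the same law for all $N\ge1$, where $\omega^N$ is the periodic extension of $(\omega_k)_{k\in[0,N)^d}$.
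\end{definition}

\begin{definition}[Patterned mesh]\label{def:patterned}
Fix a finite union $\Sigma\supset\partial\O$ of hyperplanes, and call \emph{blocks} the components of $\O\setminus\Sigma$. For each block $U$, fix a pattern and a smooth diffeomorphism $\Phi$ from an open set onto a neighbourhood of $\overline U$. A patterned mesh is a quasi-uniform mesh of $\O$ which, in each block and at distance more than $\theta h$ from $\Sigma$, coincides with the mesh obtained by moving every vertex $y$ of the pattern to $\Phi(hy)$.

In the random case, we also require that the mesh and the scheme are measurable functions of finitely many $\omega_k$, and that changing $\omega_k$ only affects the cells that meet $B(\Phi(hk),\theta h)$, and their fluxes.
\end{definition}

Uniform refinements of a mesh of triangles or convex quadrilaterals, such as Kershaw meshes, have symmetric periodic patterns. So do the reproductions by symmetry of \cite{DN}, and smoothly mapped hexagonal meshes. A square grid whose vertices are moved independently, with a small symmetric law, has a symmetric random pattern.

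In the next theorem the scheme follows a \emph{local rule}. This means that, away from $\Sigma$, it is given by linearly exact formulas which depend smoothly on the vertices and on $A$, respect translations and dilations, and remain coercive when the data are frozen. The precise statement is Definition \ref{def:rule}. Set
\[
\mu_h=(1+|\ln h|)^{1/2}\ \text{ if }d=2,\qquad \mu_h=1\ \text{ if }d=3.
\]

\begin{theorem}[Super-convergence on symmetric patterns]\label{th:sym}
Assume \eqref{assump} and $A\in C^\infty(\overline\O)$. Consider a finite volume scheme that follows a local rule, on a patterned mesh whose patterns are symmetric. There is $C$, independent of $h$, such that the following holds for all $u\in H^3(\O)$.
\begin{itemize}
\item[(a)] If the patterns are periodic, then $\|\Pi e[u]\|_{L^2(\O)}\le Ch^2\|u\|_{H^3(\O)}$.
\item[(b)] If there is a single block, with a random pattern, then
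\[
\big(\E\|\Pi e[u]\|_{L^2(\O)}^2\big)^{1/2}\le C\mu_hh^2\|u\|_{H^3(\O)}.
\]
\end{itemize}
\end{theorem}

The factor $\mu_h$ is optimal in this class of schemes (Subsection \ref{sec:log}).

We finally recall the O-method in dimension two \cite{Aav,review}. Given a vertex, one looks for an affine function $\ell_K$ for each cell $K$ around it, with $\ell_K(x_K)=v_K$. If $\sigma$ is an edge issuing from this vertex and lying between $K$ and $L$, one imposes
\[
\ell_K(x_\sigma)=\ell_L(x_\sigma),\qquad A(x_K)\nabla\ell_K\cdot n_{K,\sigma}=A(x_L)\nabla\ell_L\cdot n_{K,\sigma}.
\]
For a boundary edge, one imposes $\ell_K(x_\sigma)=v_\sigma$. The flux through $\sigma$ is the sum, over the two endpoints of $\sigma$, of $-\frac12|\sigma|A(x_K)\nabla\ell_K\cdot n_{K,\sigma}$.

\begin{theorem}[The O-method on rough grids]\label{th:mpfa}
Let $\O=(0,1)^2$, $A={\rm Id}$ and $h=1/n$ with $n\in\mathbb N$. Consider the O-method on a mesh obtained by moving interior vertices of the grid $h\Z^2$. The points $x_K$ are either the centres of mass of the cells ($\lambda=1$) or the averages of their vertices ($\lambda=0$). There are $t_0>0$ and $C$, independent of $h$, such that the following holds for all $u\in H^3(\O)$.
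\begin{itemize}
\item[(a)] Move each interior vertex $hk$ by $h\omega_k$, where the $\omega_k$ are independent, have the same symmetric law, and satisfy $|\omega_k|\le t_0$. Then
\[
\big(\E\|\Pi e[u]\|_{L^2(\O)}^2\big)^{1/2}\le C h^2(1+|\ln h|)^{1/2}\|u\|_{H^3(\O)}.
\]
\item[(b)] Move each interior vertex $hk$ with $k\in2\Z^2$ by $(th,0)$, where $0<|t|\le t_0$. Let $u_1\in H^1_0(\O)$ solve $-\Delta u_1=c_t\,\partial_1\partial_2^2u$. Then
\[
\|\Pi e[u]-hu_1\|_{L^2(\O)}\le Ch^2\|u\|_{H^3(\O)},
\]
for a number $c_t=-\frac{3+\lambda}{48}t^3+\cO(t^4)\neq0$ that only depends on $t$ and $\lambda$.
\end{itemize}
\end{theorem}

In case (b) the order is exactly one as soon as $\partial_1\partial_2^2u\not\equiv0$, whereas it is two for all quadratic solutions. The degree three in Theorem \ref{th:cubic} therefore cannot be lowered, and the symmetry assumption in Theorem \ref{th:sym} cannot be dropped.

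\section{Notations and first-order estimates}\label{sec:basic}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\O)$. Unless otherwise stated, the constants $C$ and those hidden in $\lesssim$ and $\cO(\cdot)$ only depend on $\O$, $A$ and $\theta$. For $g\in L^2(\O)$, let $z_g\in H^1_0(\O)$ solve $-\div(A\nabla z_g)=g$. By \cite[Theorem 3.2.1.2]{Gri},
\begin{equation}\label{H2}
\|z_g\|_{H^2(\O)}\lesssim\|g\|.
\end{equation}
On a regular mesh, the diameters $h_i$ of the nodes of a stencil are comparable, and the stencils have bounded overlap. For $v\in X$ and a family of numbers $G=(G_{K,\sigma})$, set
\[
\|v\|_{0,D}^2=\sum_{K\cap D\ne\emptyset}h_K^d\Big(v_K^2+\sum_{\sigma\in\edges_K}v_\sigma^2\Big),\qquad
\|G\|_{*,D}^2=\sum_{K\cap D\ne\emptyset}h_K^{2-d}\sum_{\sigma\in\edges_K}G_{K,\sigma}^2,
\]
the index $D$ being omitted if $D=\O$. The discrete Poincar\'e inequality \cite[Appendix B]{GDM} states that $\|v\|_0\lesssim\|v\|_1$ on $X_0$. Let
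\[
\langle G,w\rangle=\sum_{K}\sum_{\sigma\in\edges_K}G_{K,\sigma}(w_K-w_\sigma),
\]
so that $|\langle G,w\rangle|\le\|G\|_*\|w\|_1$ and $a_h(v,w)=\langle F(v),w\rangle$. The discrete divergence $\cD G\in X_0$ is defined by
\[
\langle G,w\rangle=\sum_ih_i^d(\cD G)_iw_i\qquad\forall w\in X_0.
\]
Thus $\cD G=0$ means that $G$ is balanced and conservative. The operator of the scheme is $\cL v=\cD F(v)$. By (F3), it is an isomorphism of $X_0$.

On each cell $K$ we reconstruct a gradient and a flux vector by
\[
\nabla_Kv=\frac1{|K|}\sum_{\sigma\in\edges_K}|\sigma|(v_\sigma-v_K)n_{K,\sigma},\qquad
\cR G=\frac1{|K|}\sum_{\sigma\in\edges_K}G_{K,\sigma}(x_\sigma-x_K).
\]
Our main tool is the piecewise constant field $\Gamma v$ that measures their mismatch:
\begin{equation}\label{def:Gamma}
\Gamma v=A(x_K)\nabla_Kv+\cR F(v)\quad\text{on }K.
\end{equation}
Both $\cL$ and $\Gamma$ vanish on constant vectors. We have $\|\cR G\|_{L^2(K)}\lesssim\|G\|_{*,K}$ and $\|\Gamma v\|_{L^2(K)}\lesssim\|v\|_{1,S_K}$. The exact fluxes and the consistency errors of $\phi\in H^2(\O)$ are
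\[
\overline F[\phi]_{K,\sigma}=-\int_\sigma A\nabla\phi\cdot n_{K,\sigma},\qquad r[\phi]=\overline F[\phi]-F(I\phi).
\]
By the divergence theorem, for all $w\in X_0$,
\begin{equation}\label{erreq}
\langle\overline F[\phi],w\rangle=-(\div(A\nabla\phi),\Pi w),\qquad a_h(e[\phi],w)=\langle r[\phi],w\rangle .
\end{equation}

\begin{lemma}[First-order estimates]\label{lem:first}
For $\phi\in H^2(\O)$ and $K\in\mesh$,
\begin{gather}
\|r[\phi]\|_{*,K}+\|\Gamma I\phi\|_{L^2(K)}\lesssim h_K\|\nabla\phi\|_{H^1(S_K)},\label{cons}\\
\|e[\phi]\|_0+\|e[\phi]\|_1\lesssim h\|\phi\|_{H^2(\O)}.\label{first}
\end{gather}
If $\phi\in W^{2,\infty}(\O)$ then, at every node and on every cell,
\begin{equation}\label{smooth}
|\cL I\phi|\lesssim\|\nabla\phi\|_{W^{1,\infty}(\O)},\qquad|\Gamma I\phi|\lesssim h\|\nabla\phi\|_{W^{1,\infty}(\O)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell_K$ be an affine function whose gradient is the mean of $\nabla\phi$ on $K$. Use the Bramble--Hilbert lemma in each cell of $S_K$, and compare the mean gradients of adjacent cells by the trace inequality on their common face. This gives, for $\sigma\in\edges_K$,
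\begin{equation}\label{BH}
\begin{aligned}
\|I(\phi-\ell_K)\|_{1,S_K}&\lesssim h_K\|\nabla\phi\|_{H^1(S_K)},\\
\big|\overline F[\phi]_{K,\sigma}+|\sigma|A(x_K)\nabla\ell_K\cdot n_{K,\sigma}\big|&\lesssim h_K^{d/2}\|\nabla\phi\|_{H^1(K)}.
\end{aligned}
\end{equation}
Since $\sum_{\sigma\in\edges_K}|\sigma|(x_\sigma-x_K)\otimes n_{K,\sigma}=|K|\,{\rm Id}$, (F2) implies $|\Gamma I\ell_K|\lesssim h_K|\nabla\ell_K|$ on $K$. Estimate \eqref{cons} now follows from \eqref{BH}, (F1) and (F2). It implies \eqref{first} by \eqref{erreq} and (F3). It also implies \eqref{smooth}, because $\cL I\phi=\cD\overline F[\phi]-\cD r[\phi]$.
\end{proof}

A \emph{cell-centred scheme} has fluxes $F^c_{K,\sigma}$ that do not involve the values on interior faces, and that satisfy $F^c_{K,\sigma}+F^c_{L,\sigma}=0$ if $\sigma$ lies between $K$ and $L$. It is coercive if $\langle F^c(v),v\rangle\gtrsim|v|_c^2$ on $X_0$, where $|v|_c^2=\sum_\sigma h_\sigma^{d-2}(v_K-v_L)^2$ with $v_L=0$ for boundary faces.

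\begin{lemma}[Cell-centred schemes]\label{lem:cc}
A coercive cell-centred scheme that satisfies {\rm(F1)} and {\rm(F2)} has the same cell values as a scheme in the sense of Definition \ref{def:scheme}, with a larger $\theta$.
\end{lemma}

\begin{proof}
For $\sigma$ between $K$ and $L$, let $m_\sigma=(v_K+v_L)/2$, $b_\sigma=|\sigma|^{(d-2)/(d-1)}$ and
\[
P_\sigma v=m_\sigma-\frac12\sum_{T\in\{K,L\}}A(x_T)^{-1}(\cR F^c(v))_{|T}\cdot(x_\sigma-x_T).
\]
Set $F_{K,\sigma}(v)=F^c_{K,\sigma}(v)+\varepsilon b_\sigma(P_\sigma v-v_\sigma)$ on interior faces, and $F=F^c$ on boundary faces. Properties (F1) and (F2) are preserved, since $P_\sigma I\ell=\ell(x_\sigma)+\cO(h_K^2|\nabla\ell|)$. The conservativity equations force $v_\sigma=P_\sigma v$, and then $F(v)=F^c(v)$. Finally,
\[
a_h(v,v)\ge\langle F^c(v),v\rangle+\varepsilon\sum_\sigma b_\sigma\big[(m_\sigma-v_\sigma)^2-(P_\sigma v-m_\sigma)^2\big].
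\]
Applying (F1) with $v_\sigma$ replaced by $m_\sigma$ gives $\sum_\sigma b_\sigma(P_\sigma v-m_\sigma)^2\lesssim|v|_c^2$. Hence (F3) holds for a small fixed $\varepsilon>0$.
\end{proof}

\section{The $L^2$ error on general meshes}\label{sec:L2}

The next theorem identifies the first-order part of the error.

\begin{theorem}[Representation of the error]\label{th:rep}
Consider a finite volume scheme on a regular mesh. For $u\in H^2(\O)$, let
\[
\Theta[u]=\Gamma e[u]-\cR r[u].
\]
Then, for all $z\in H^2(\O)\cap H^1_0(\O)$,
\begin{equation}\label{rep}
\big|(\Pi e[u],-\div(A\nabla z))-(\Theta[u],\nabla z)\big|\lesssim h^2\|u\|_{H^2(\O)}\|z\|_{H^2(\O)}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:W}
By \eqref{H2}, this says that $\|\Pi e[u]-W\|\lesssim h^2\|u\|_{H^2(\O)}$, where $W\in H^1_0(\O)$ solves $\div(A\nabla W)=\div\Theta[u]$. For an HMM scheme with cell tensors $A(x_K)$, an affine test function in the definition of the fluxes shows that $\Gamma=0$. In that case, studied in \cite{DN}, the field $\Theta[u]$ is explicit. In general it contains the error itself.
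\end{remark}

\subsection{Preliminary lemmas}

We first show that $\Gamma$ is the defect of adjoint consistency.

\begin{lemma}\label{lem:adj}
Let $z\in H^2(\O)\cap H^1_0(\O)$ and $g=-\div(A\nabla z)$. For every family $G$ and every $v\in X_0$,
\begin{gather}
|\langle G,Iz\rangle+(\cR G,\nabla z)|\lesssim h\|G\|_*\|z\|_{H^2(\O)},\label{adj1}\\
|(\Pi v,g)-a_h(v,Iz)-(\Gamma v,\nabla z)|\lesssim h\|v\|_1\|z\|_{H^2(\O)}.\label{adj2}
\end{gather}
\end{lemma}

\begin{proof}
Take $\ell_K$ as in \eqref{BH}, for $\phi=z$. We have
\[
\sum_{\sigma\in\edges_K}G_{K,\sigma}(\ell_K(x_K)-\ell_K(x_\sigma))=-\int_K\cR G\cdot\nabla z,
\]
so the first estimate in \eqref{BH} gives \eqref{adj1}. The second one and \eqref{erreq} give
\[
(\Pi v,g)=\langle\overline F[z],v\rangle=\sum_K\int_KA(x_K)\nabla_Kv\cdot\nabla z+\cO(h\|v\|_1\|z\|_{H^2(\O)}).
\]
Combining this with \eqref{adj1} for $G=F(v)$ yields \eqref{adj2}.
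\end{proof}

\begin{lemma}[Discrete $H^2$ estimate]\label{lem:H2}
For all $v\in X_0$, $\|\Gamma v\|\lesssim h\|\cL v\|_0$.
\end{lemma}

\begin{proof}
Let $s=\cL v$, and let $g=|K|^{-1}(h_K^ds_K+\frac12\sum_{\sigma\in\edges_K}h_\sigma^ds_\sigma)$ on $K$. Then $\|g\|\lesssim\|s\|_0$. For $w\in X_0$, \eqref{erreq} gives
\[
a_h(v-Iz_g,w)=\frac12\sum_K\sum_{\sigma\in\edges_K}h_\sigma^ds_\sigma(w_\sigma-w_K)+\langle r[z_g],w\rangle.
\]
By \eqref{cons} and \eqref{H2}, the right-hand side is $\cO(h\|s\|_0\|w\|_1)$. Hence $\|v-Iz_g\|_1\lesssim h\|s\|_0$. We conclude by writing $\Gamma v=\Gamma(v-Iz_g)+\Gamma Iz_g$ and using \eqref{cons} again.
\end{proof}

If $\eta$ is a function, $\eta v$ denotes the vector $(\eta(x_i)v_i)_i$.

\begin{lemma}[Product rule]\label{lem:prod}
Let $\eta\in W^{2,\infty}(\O)$ and $v\in X$. If $D$ is the set of points within distance $Ch$ of the support of $\eta$, with $C$ large enough, then
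\[
\|\cL(\eta v)-\eta\cL v\|_0+h^{-1}\|\Gamma(\eta v)-\eta\Gamma v\|\lesssim\|\nabla\eta\|_{W^{1,\infty}}\|v\|_{0,D}+\|\nabla\eta\|_{L^\infty}\|v\|_{1,D}.
\]
\end{lemma}

\begin{proof}
Fix a node $i$. Let $S$ be the stencil of $i$ if $i$ is a cell, and the union of the stencils of the adjacent cells if $i$ is a face. With $\eta_i=\eta(x_i)$,
\[
\eta v-\eta_iv=v_i\,I(\eta-\eta_i)+(\eta-\eta_i)(v-v_i).
\]
The first term is handled by \eqref{smooth}. On the nodes of $S$, the second one is bounded by $M=Ch_i^{2-d/2}\|\nabla\eta\|_{L^\infty}\|v\|_{1,S}$. By (F1), its images by $\cL$ and $\Gamma$ at $i$ are $\cO(h_i^{-2}M)$ and $\cO(h_i^{-1}M)$. On a cell $K$, $(\eta-\eta_K)\Gamma v$ is also $\cO(h_K^{-1}M)$. It remains to square, multiply by $h_i^d$ and sum over the nodes $i$ such that $\eta$ does not vanish on $S$.
\end{proof}

These two lemmas imply that, up to $\cO(h^2)$, the field $\Theta[\phi]$ only depends on the local values of $\nabla\phi$ and $D^2\phi$.

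\begin{lemma}[Locality of $\Theta$]\label{lem:loc}
Let $\phi_1,\dots,\phi_m\in W^{3,\infty}(\O)$ and $b_1,\dots,b_m\in W^{2,\infty}(\O)$ satisfy $\sum_jb_j\nabla\phi_j=0$ and $\sum_jb_jD^2\phi_j=0$ in $\O$. Then
\[
\Big\|\sum_jb_j\Theta[\phi_j]\Big\|\lesssim h^2\sum_j\|b_j\|_{W^{2,\infty}(\O)}\|\phi_j\|_{W^{3,\infty}(\O)}.
\]
\end{lemma}

\begin{proof}
Normalise the last sum to $1$. For $x\in\overline\O$, the first and second derivatives of $\phi^x=\sum_jb_j(x)\phi_j$ vanish at $x$. By \eqref{cons},
\begin{equation}\label{rphi}
|r[\phi^x]_{K,\sigma}|\lesssim h_K^{d+1}\qquad\text{if }x\in\overline K.
\end{equation}
This gives $|\sum_jb_j\cR r[\phi_j]|\lesssim h^2$ in $\O$.

Let $v=\sum_jb_je[\phi_j]\in X_0$. By \eqref{erreq} and \eqref{rphi},
\[
\sum_jb_j(x_i)(\cL e[\phi_j])_i=(\cD r[\phi^{x_i}])_i=\cO(h).
\]
Lemma \ref{lem:prod} and \eqref{first} then show that $\|\cL v\|_0\lesssim h$ and $\|\Gamma v-\sum_jb_j\Gamma e[\phi_j]\|\lesssim h^2$. By Lemma \ref{lem:H2}, $\|\Gamma v\|\lesssim h^2$, and the proof is complete.
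\end{proof}

\subsection{Proofs of the representation and of the criterion}

\begin{proof}[Proof of Theorem \ref{th:rep}]
Apply \eqref{adj2} to $v=e[u]$, write $a_h(e[u],Iz)=\langle r[u],Iz\rangle$, and use \eqref{adj1}. The remainders are bounded by \eqref{cons} and \eqref{first}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cubic}]
Assume that $\|u\|_{W^{5,\infty}(\O)}=1$, and let $m_\alpha(y)=y^\alpha$. Write the Taylor polynomial of degree three of $u$ at $x$ as
\[
P_x(y)=\sum_{|\alpha|\le3}c_\alpha(x)m_\alpha(y).
\]
Then $\|c_\alpha\|_{W^{2,\infty}}\lesssim1$. Since $u$ and $P_x$ have the same first and second derivatives at $x$, Lemma \ref{lem:loc} gives
\begin{equation}\label{cub1}
\Big\|\Theta[u]-\sum_\alpha c_\alpha\Theta[m_\alpha]\Big\|\lesssim h^2.
\end{equation}
For $|\gamma|=3$, expand $(y-x)^\gamma=\sum_\alpha b_{\gamma\alpha}(x)m_\alpha(y)$. The first and second derivatives of this polynomial vanish at $y=x$, so the same lemma gives $\|\sum_\alpha b_{\gamma\alpha}\Theta[m_\alpha]\|\lesssim h^2$. Moreover,
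\[
\partial_{x_j}P_x(y)=\sum_{|\gamma|=3}\frac{\partial_j\partial^\gamma u(x)}{\gamma!}(y-x)^\gamma,
\quad\text{that is,}\quad
\partial_jc_\alpha=\sum_{|\gamma|=3}\frac{\partial_j\partial^\gamma u}{\gamma!}b_{\gamma\alpha}.
\]
Consequently,
\begin{equation}\label{cub2}
\Big\|\sum_\alpha\nabla c_\alpha\cdot\Theta[m_\alpha]\Big\|\lesssim h^2.
\end{equation}
Let $\|g\|=1$ and $z=z_g$. We use \eqref{rep}, then \eqref{cub1} and \eqref{cub2}, and then \eqref{rep} for $m_\alpha$ with the test function $c_\alpha z\in H^2(\O)\cap H^1_0(\O)$:
\begin{align*}
(\Pi e[u],g)&=(\Theta[u],\nabla z)+\cO(h^2)
=\sum_\alpha(\Theta[m_\alpha],\nabla(c_\alpha z))+\cO(h^2)\\
&=\sum_\alpha\big(\Pi e[m_\alpha],-\div(A\nabla(c_\alpha z))\big)+\cO(h^2).
\end{align*}
As $\|c_\alpha z\|_{H^2(\O)}\lesssim1$, the theorem follows by taking the supremum over $g$.
\end{proof}

\section{Fluctuations of the error on random meshes}\label{sec:fluct}

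From now on, all meshes are quasi-uniform. The following result requires neither stationarity nor symmetry.

\begin{theorem}[Fluctuations]\label{th:fluct}
Let the mesh, the scheme and a family $G$ be measurable functions of finitely many independent random variables $\omega_k$, with $\theta$ and $h$ deterministic. Let $B_k$ be deterministic balls of radius $\theta h$, no point belonging to more than $C_1$ of them. Assume that changing $\omega_k$ does not modify the cells disjoint from $B_k$, nor their faces, points, fluxes $F_{K,\sigma}$ and numbers $G_{K,\sigma}$. Then the solution $v\in X_0$ of $\cL v=\cD G$ satisfies
\[
\E\|\Pi v-\E\Pi v\|^2\lesssim\mu_h^2h^2\,\E\|G\|_*^2,
\]
with a constant that also depends on $C_1$.
\end{theorem}

For $G=r[u]$, and after enlarging the balls to account for the stencils, this gives
\begin{equation}\label{fluct.e}
\E\|\Pi e[u]-\E\Pi e[u]\|^2\lesssim\mu_h^2h^4\|u\|_{H^2(\O)}^2.
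\end{equation}

\begin{remark}[Periodic setting]\label{rem:torus}
We will also use Theorem \ref{th:fluct} when $A$ is constant, $h$ is small and $\O$ is a torus $\R^d/M\Z^d$, with $M$ and $M^{-1}$ bounded. In that case $X_0=X$, (F2) is understood locally, and solutions are normalised by $\int_\O\Pi v=0$. The proofs are the same, with $\|\Pi v\|$ measured modulo constants. Indeed, \eqref{H2} holds for $g$ of mean zero, and the function $g$ in the proof of Lemma \ref{lem:H2} has mean zero because $a_h(v,1)=0$.
\end{remark}

\subsection{Preliminary lemmas}

We begin with a local version of Lemma \ref{lem:H2}.

\begin{lemma}\label{lem:local}
Let $\rho$ be the distance to a closed set. If $Ch\le R\lesssim1$ with $C$ large enough, then for all $v\in X_0$,
\[
\|\Gamma v\|_{L^2(\O\cap\{\rho\ge R\})}\lesssim h\|\cL v\|_{0,\{\rho>R/2\}}+\frac hR\|v\|_{1,\{\rho>R/2\}}.
\]
\end{lemma}

\begin{proof}
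Let $s=cR$, where $c\le1/16$ is a small constant, and let $\rho(x)\ge R$. Take a cut-off function $\eta$ with compact support in $B(x,2s)$ and equal to $1$ on $B(x,3s/2)$. Let $m$ be given by Lemma \ref{lem:poinc} for balls. Then $\eta(v-m)\in X_0$, and $\Gamma v=\Gamma(\eta(v-m))$ on $B(x,s)$. Lemmas \ref{lem:H2}, \ref{lem:prod} and \ref{lem:poinc} give
\[
\|\Gamma v\|_{L^2(\O\cap B(x,s))}\lesssim h\|\cL v\|_{0,B(x,8s)}+\frac hs\|v\|_{1,B(x,8s)}.
\]
Cover $\O\cap\{\rho\ge R\}$ with such balls $B(x,s)$, in such a way that the balls $B(x,8s)$ have bounded overlap, and sum the squares.
\end{proof}

The next lemma bounds the response of the scheme to a local perturbation of the fluxes. Its first step is Widman's hole-filling argument \cite{Wid}.

\begin{lemma}\label{lem:dipole}
Let $v\in X_0$ satisfy $|a_h(v,w)|\le\delta\|w\|_{1,B(x,\kappa h)}$ for all $w\in X_0$. Then $\|\Pi v\|\lesssim\mu_hh\,\delta$, with a constant that also depends on $\kappa$.
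\end{lemma}

\begin{proof}
By (F3), $\|v\|_1\lesssim\delta$. We may assume that $B(x,\kappa h)$ meets $\O$. Write $B_s=B(x,s)$ and $N(s)=\|v\|^2_{1,\O\setminus B_s}$.

\medskip
\textbf{Step 1}: \emph{decay of the energy}.

Let $Ch\le s\le c$, with $C$ large and $c$ small. Let $m$, $D_1$ and $D_2$ be given by Lemma \ref{lem:poinc} for annuli. Take $0\le\zeta\le1$ equal to $0$ on $B_s$ and to $1$ outside $B_{3s/2}$, with $|\nabla\zeta|\lesssim1/s$. The vector $w=m+\zeta(v-m)$ belongs to $X_0$ and is constant near $B_{\kappa h}$, so that $a_h(v,w)=0$. In the sum that defines $a_h(w-v,w)$, only cells with $S_K\subset D_1$ contribute. Hence
\begin{align*}
N(9s)\le\|w\|_1^2&\lesssim a_h(w-v,w)\lesssim\|v\|_{1,D_1}^2+s^{-2}\|v-m\|_{0,D_1}^2\\
&\lesssim\|v\|_{1,D_2}^2\le N(s/9)-N(9s).
\end{align*}
Thus $N(9s)\le\frac{C}{C+1}N(s/9)$. By iteration, there is $a>0$ such that
\begin{equation}\label{decay}
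N(s)^{1/2}\lesssim(h/s)^a\delta\qquad\text{for }h\le s\lesssim1.
\end{equation}

\textbf{Step 2}: \emph{duality}.

Let $\|g\|=1$ and $z=z_g$. By \eqref{BH} and \eqref{small.ball}, $\|Iz\|_{1,B_{\kappa h}}\lesssim\mu_hh$. Estimate \eqref{adj2} therefore gives
\[
|(\Pi v,g)|\lesssim\mu_hh\delta+|(\Gamma v,\nabla z)|.
\]
Let $R_j=2^jCh$. If $C$ is large enough, then $\|\cL v\|_{0,\O\setminus B_{R_0/2}}=0$. Lemma \ref{lem:local} and \eqref{decay} yield
\[
\|\Gamma v\|_{L^2(\O\setminus B_{R_j})}\lesssim(h/R_j)^{1+a}\delta .
\]
Split $\O$ into $B_{R_0}$ and the annuli $B_{R_{j+1}}\setminus B_{R_j}$, and apply \eqref{small.ball} to $\nabla z$:
\[
|(\Gamma v,\nabla z)|\lesssim\mu_hh\delta+\sum_{j\ge0}(h/R_j)^{1+a}\delta\,\mu_hR_j\lesssim\mu_hh\delta.\qedhere
\]
\end{proof}

\subsection{Proof of the fluctuation estimate}

Fix $k$, replace $\omega_k$ with an independent copy, and denote the resulting objects with a prime. Let $B^*$ be concentric with $B_k$ and of radius $Ch$, with $C$ large.

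We transfer $v'$ to the original mesh. Set $\widetilde v=v'$ on the cells disjoint from $B_k$ and on their faces, and $\widetilde v=m$ at the other nodes. Here $m=0$ if $B^*\not\subset\O$, and otherwise $m$ is the value of $v'$ in a cell that meets $B_k$. Then $\widetilde v\in X_0$ and, by \eqref{osc},
\[
\|\widetilde v\|_{1,2B^*}+h^{-1}\|\Pi\widetilde v-\Pi'v'\|\lesssim\|v'\|_{1,2B^*}.
\]
Given $w\in X_0$, the same construction in the opposite direction gives $w'\in X_0'$ such that $\|w'\|_{1,B^*}\lesssim\|w\|_{1,B^*}$. Since $\langle G'-F'(v'),w'\rangle=0$,
\[
a_h(v-\widetilde v,w)=\langle G-F(\widetilde v),w\rangle-\langle G'-F'(v'),w'\rangle .
\]
The contributions of the cells disjoint from $B^*$ cancel. It follows that
\[
|a_h(v-\widetilde v,w)|\lesssim\delta_k\|w\|_{1,B^*},\qquad\delta_k=\|G\|_{*,B^*}+\|G'\|_{*,B^*}+\|v'\|_{1,2B^*}.
\]
Lemma \ref{lem:dipole} then gives $\|\Pi v-\Pi'v'\|\lesssim\mu_hh\delta_k$.

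The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance of a function of independent variables by half the sum, over $k$, of the mean square changes caused by resampling $\omega_k$. Applied to the coordinates of $\Pi v$ in an orthonormal basis of $L^2(\O)$, it yields
\[
\E\|\Pi v-\E\Pi v\|^2\lesssim\mu_h^2h^2\sum_k\E\delta_k^2\lesssim\mu_h^2h^2\,\E\big(\|G\|_*^2+\|v\|_1^2\big).
\]
We have used the equality in law of primed and unprimed objects, and the bounded overlap of the balls $2B^*$. Since $\|v\|_1\lesssim\|G\|_*$, Theorem \ref{th:fluct} is proved.\qed

\section{Super-convergence on patterned meshes}\label{sec:patterned}

In this section $A$ is smooth, and the constants may also depend on $\Sigma$, the maps $\Phi$, the patterns and the rules. By \eqref{first}, we can assume that $h$ is small. We set $\mu=1$ in the periodic case, and $\mu=\mu_h$ in the random case.

\subsection{Local rules and correctors}

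Consider a block $U$. For $x\in\overline U$, let $M_x=D\Phi(\Phi^{-1}(x))$. The \emph{frozen data} at $x$ are the image of the pattern by the linear map $M_x$, and the constant tensor $A(x)$.

\begin{definition}[Local rule]\label{def:rule}
A local rule produces a scheme from a tensor field and from the images, by some map, of the vertices and cell points of the pattern. It gives $x_K$ as a function of the images attached to $K$. It gives the coefficients of $F_{K,\sigma}$ as functions of the images attached to the cells $L\subset S_K$, and of the values of the tensor at their points $x_L$. We require the following.
\begin{itemize}
\item[(R1)] These functions only depend on the stencil in the pattern, up to translation and up to the reflection $y\mapsto-y$.
\item[(R2)] If the images are transformed by $x\mapsto sx+b$, with $s\in\R\setminus\{0\}$, then so is $x_K$, and the coefficients are multiplied by $|s|^{d-2}$.
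\item[(R3)] In a neighbourhood of fixed size of the frozen data, these functions are smooth, with derivatives of each order bounded independently of the stencil. In this neighbourhood, the fluxes are exact on affine functions whenever the tensor is constant.
\item[(R4)] The frozen data give quasi-uniform meshes, and fluxes that satisfy {\rm(F1)} and, for finitely supported vectors, {\rm(F3)}.
\end{itemize}
A scheme on a patterned mesh follows a local rule if, in each block and at distance more than $\theta h$ from $\Sigma$, it is produced by such a rule from $A$ and $y\mapsto\Phi(hy)$.
\end{definition}

The construction in Lemma \ref{lem:cc} preserves these properties. We mark the objects attached to the frozen data at $x$ with a superscript $x$. For a node $i$ of the pattern, located at $y_i$, let $k(i)\in\Z^d$ be the integer part of $y_i$. We set $x^k=\Phi(hk)$.

\medskip
\emph{Expansion of the consistency error.} Let $J=(\xi,H)$, where $\xi\in\R^d$ and $H$ is a symmetric matrix. On the frozen mesh at $x$, consider the consistency error of the rule for the tensor field and the function
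\[
A(x)+\varepsilon DA(x)(y-y_0),\qquad \xi\cdot y+\tfrac\varepsilon2H(y-y_0)\cdot(y-y_0).
\]
Its derivative at $\varepsilon=0$ is linear in $J$, and we denote it by $\beta^x_{K,\sigma}J$. Changing $y_0$ adds a constant to the perturbation of the tensor, and an affine function to that of the function. By (R3), $\beta^x$ is thus independent of $y_0$. It is therefore a local, bounded and translation invariant function of the pattern, smooth in $x$.

Take $y_0=0$. The reflection $y\mapsto-y$ changes $\varepsilon$ into $-\varepsilon$, and changes the sign of the function. By (R1) and (R2), the number $\beta^x_{-K,-\sigma}J$ for the reflected pattern is equal to $\beta^x_{K,\sigma}J$.

Now let $x=x^k$, and let $K$ be a cell where the rule applies, with $|k(K)-k|\lesssim1$. By (R2), $h^{2-d}F_{K,\sigma}$ is the flux produced from the map and the tensor field
\[
y\mapsto\varepsilon^{-1}\big(\Phi(hk+\varepsilon(y-k))-x\big),\qquad A(x+\varepsilon\,\cdot),
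\]
at $\varepsilon=h$. These data are smooth in $\varepsilon$, and at $\varepsilon=0$ they are a translate of the frozen data. Hence
\begin{equation}\label{freeze}
\begin{gathered}
\text{the coefficients of $h^{2-d}F_{K,\sigma}$ and, up to a translation, the vertices}\\
\text{and point of $h^{-1}K$ are within $\cO(h)$ of their frozen values.}
\end{gathered}
\end{equation}
Let $P$ be a quadratic polynomial and $J=(\xi,H)=(\nabla P(x),D^2P)$. Then $h^{1-d}r[P]_{K,\sigma}$ is the consistency error of the same data for the function $\xi\cdot y+\frac\varepsilon2Hy\cdot y$, at $\varepsilon=h$. By (R3), this error vanishes at $\varepsilon=0$, and the variation of the map does not contribute to its derivative at $\varepsilon=0$. Thus
\begin{equation}\label{rP}
r[P]_{K,\sigma}=h^d\beta^x_{K,\sigma}J+\cO(h^{d+1}|J|).
\end{equation}

\medskip
\emph{Correctors.} In the periodic case, let $N=1$. In the random case, choose $N$ comparable to $1/h$ and a cube of side $N$ that contains all the indices influencing the mesh, or the pattern in $h^{-1}\Phi^{-1}(\overline U)$. Replace $\omega$ with its periodic extension from this cube. This does not change the mesh. The pattern becomes $N$-periodic, and its law is invariant under $\Z^d$.

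By truncating periodic vectors outside a large number of periods, we see from (R4) that the frozen scheme is coercive on $N$-periodic vectors modulo constants. Hence there is a unique $N$-periodic vector $\chi^x$, whose entries are linear forms in $J$, such that $\Pi\chi^x$ has mean zero and
\begin{equation}\label{cell}
q^x:=F^x(\chi^x)-\beta^x\quad\text{is balanced and conservative.}
\end{equation}
The normalisation does not depend on $x$, since the frozen meshes are linear images of each other. Define
\begin{equation}\label{def:T}
\tau^x_K=A(x)\nabla^x_K\chi^x+(\cR^xq^x)_{|K},\qquad
\TT(x)=\frac1{|\det M_x|}\,\E\sum_{k(K)=0}|K^x|\,\tau_K^x.
\end{equation}
By translation invariance, the index $0$ can be replaced with any $k$, and $\TT(x)$ is the expectation of the mean of $\tau^x$ over a period. Reflecting the pattern preserves $\beta^x$, $\chi^x$ and $q^x$, and reverses the vectors $n_{K,\sigma}$ and $x_\sigma-x_K$. It therefore changes the sign of this mean, and
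\begin{equation}\label{T0}
\TT=0\quad\text{if the pattern is symmetric.}
\end{equation}

Let $Y_k$ be the set of nodes $i$ such that $|k(i)-k|\le R$, where $R$ is a large fixed number.

\begin{lemma}[Bounds on the correctors]\label{lem:corr}
The function $\TT$ is bounded and Lipschitz continuous, uniformly in $h$. If $x^k\in U$, the quantity
\[
Z_k=1+\sup_{x\in U}\max_{|\gamma|\le2}\Big(\osc_{Y_k}\partial_x^\gamma\chi^x+h\max_{Y_k}|\partial_x^\gamma\chi^x|\Big)+\max_{Y_k}|\chi^{x^k}|
\]
satisfies $\E Z_k^2\lesssim\mu^2$. In the periodic case, $\chi^x$ and its derivatives in $x$ are bounded.
\end{lemma}

\begin{proof}
Differentiate \eqref{cell} with respect to $x$. Coercivity, induction on $|\gamma|$ and the Poincar\'e inequality give, with norms taken over one period,
\[
\|\partial_x^\gamma\chi^x\|_1^2+N^{-2}\|\partial_x^\gamma\chi^x\|_0^2\lesssim N^d,
\]
with a constant that depends on $\gamma$. This proves the claim on $\TT$, and all the claims in the periodic case.

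In the random case, use this bound for $|\gamma|\le4$, together with \eqref{osc} and the embedding $H^2(U)\subset L^\infty(U)$. The squares of the suprema in $Z_k$, summed over one period, are $\cO(N^d)$. These suprema all have the same law, so each of them has a bounded second moment.

For the last term, fix $x$ and shrink the frozen mesh by the factor $N$. We obtain a mesh of size $1/N$ of the torus $\R^d/M_x\Z^d$, on which $\cL\chi^x=\cD G$ with $G=N^{2-d}\beta^x$ and $\|G\|_*\lesssim N$. Theorem \ref{th:fluct} and Remark \ref{rem:torus} give $\E\|\Pi\chi^x-\E\Pi\chi^x\|^2\lesssim\mu_h^2$. The function $\E\Pi\chi^x$ is invariant under $N^{-1}M_x\Z^d$ and has mean zero. Its oscillation over one cell of this lattice is bounded, by the previous paragraph, so it is bounded. Thus $\E\|\Pi\chi^x\|^2\lesssim\mu_h^2$. Translation invariance and the bound on the oscillation then give $\E\max_{Y_k}|\chi^x|^2\lesssim\mu_h^2$ for all $k$. We conclude by taking $x=x^k$.
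\end{proof}

\subsection{Expansion of the error}

Theorem \ref{th:sym} follows from \eqref{T0} and from the next result, in which $Ju=(\nabla u,D^2u)$.

\begin{theorem}[First-order term of the error]\label{th:exp}
Consider a scheme that follows a local rule on a patterned mesh. Assume either that there is a single block, or that all patterns are periodic and symmetric. Let $u\in H^3(\O)$, and let $u_1\in H^1_0(\O)$ solve
\[
(A\nabla u_1,\nabla z)=(\TT Ju,\nabla z)\qquad\forall z\in H^1_0(\O).
\]
Then $\big(\E\|\Pi e[u]-hu_1\|^2\big)^{1/2}\lesssim\mu h^2\|u\|_{H^3(\O)}$.
\end{theorem}

\begin{proof}
We construct an approximation $\widetilde e$ of $e=e[u]$, show that $\Gamma(\widetilde e-e)$ is weakly small, and then evaluate the expectation of $\Theta[u]$. Assume that $\|u\|_{H^3(\O)}=1$, and let $r=r[u]$ and $\rho=\dist(\cdot,\Sigma)$. We write $\mathcal A\preceq\mathcal B$ for $(\E\mathcal A^2)^{1/2}\lesssim\mathcal B$. The letter $S$ denotes a strip $\O\cap\{\rho\le Ch\}$, where $C$ may increase from one line to the next.

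\medskip
\textbf{Step 1}: \emph{the approximation and its residual}.

Call $k$ \emph{inner}, for a block $U$, if $x^k\in U$ and $\rho(x^k)\ge2\kappa h$, and set $B_k=B(x^k,\kappa h)$. The constant $\kappa$ is so large that the rule applies throughout $B_k$, and that $B_k$ contains the stencils of the cells in $Y_k$ and the points $x^l$ with $|l-k|\le R$. Call $k$ \emph{deep} if all these $l$ are inner. A node $i$ is inner or deep if $k(i)$ is. The nodes that are not deep lie in a strip $S$.

For inner $k$, let $J_k$ be the mean of $Ju$ on $B_k$, and let $\nu_k=h^{-d/2}\|u\|_{H^3(2B_k)}$. If $l$ is inner and $|l-k|\le R$, then
\[
|J_k|+h^{-1}|J_l-J_k|\lesssim\nu_k .
\]
Moreover, using \eqref{small.strip} for the second estimate,
\begin{equation}\label{sums}
\sum_kh^d\nu_k^2\lesssim1,\qquad\sum_{x^k\in S}h^d|J_k|^2\lesssim h.
\end{equation}
Define $\widetilde e\in X_0$ by
\[
\widetilde e_i=h^2\chi_i^{x_i}J_{k(i)}\ \text{ if $i$ is inner},\qquad\widetilde e_i=0\ \text{ otherwise}.
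\]
Set $v=\widetilde e-e$ and $G=F(\widetilde e)-r$, so that $\cL v=\cD G$.

Let $k$ be deep, and fix $j\in Y_k$. A Taylor expansion of $\chi_i^x$ at $x^k$ gives, for $i\in Y_k$,
\begin{equation}\label{taylor}
\widetilde e_i=h^2\chi_i^{x^k}J_k+\ell(x_i)+\cO(h^3Z_k\nu_k),
\end{equation}
where $\ell(x)=h^2\big((x-x^k)\cdot\partial_x\chi_j^{x^k}\big)J_k$ is affine and $|\nabla\ell|\lesssim hZ_k\nu_k$. Let $P$ be a quadratic polynomial with $JP(x^k)=J_k$. The first and second derivatives of $u-P$ have mean zero on $B_k$. By \eqref{cons} and the Poincar\'e inequality, $r[u-P]=\cO(h^{d+1}\nu_k)$ on the cells of $Y_k$. With \eqref{freeze}, \eqref{rP} and \eqref{taylor}, we find that, on the cells whose stencil has all its nodes in $Y_k$,
\begin{equation}\label{G}
G=h^dq^{x^k}J_k+F(I\ell)+\cO(h^{d+1}Z_k\nu_k).
\end{equation}
Use \eqref{cell}, and apply \eqref{smooth} to $\ell$. For the nodes $i$ and cells $K$ such that $k(i)=k(K)=k$, we obtain
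\begin{equation}\label{bulk}
|(\cL v)_i|\lesssim hZ_k\nu_k,\qquad
\Gamma\widetilde e-\cR r=h\,\tau_K^{x^k}J_k+\cO(h^2Z_k\nu_k)\ \text{ on }K.
\end{equation}

Near $\Sigma$ we only use the bound $|\widetilde e_i|\lesssim h^2Z_{k(i)}|J_{k(i)}|$. Together with \eqref{sums}, Lemma \ref{lem:corr}, \eqref{cons} and \eqref{small.strip}, it gives
\begin{equation}\label{strip}
\|G\|_{*,S}+\|\Gamma\widetilde e-\cR r\|_{L^2(S)}\preceq\mu h^{3/2}.
\end{equation}

\textbf{Step 2}: \emph{for every deterministic $\psi\in H^1(\O)^d$,}
\begin{equation}\label{weak}
|(\Gamma v,\psi)|\preceq\mu h^2\|\psi\|_{H^1(\O)}.
\end{equation}

Split $\O$ into a strip and the layers $\{R_j\le\rho<2R_j\}$, where $R_j=2^jCh$. By \eqref{small.strip}, the $L^2$ norm of $\psi$ on such a layer is $\cO(R_j^{1/2}\|\psi\|_{H^1(\O)})$. Applying Lemma \ref{lem:local} on each layer and summing the geometric series, we get
\begin{equation}\label{layers}
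|(\Gamma w,\psi)|\lesssim\big(h\|\cL w\|_{0,\O\setminus S}+h^{1/2}\|w\|_1\big)\|\psi\|_{H^1(\O)}\qquad\forall w\in X_0.
\end{equation}

Assume first that there is a single block. Write $v=v_1+v_2$ in $X_0$, where $\cL v_1$ is equal to $\cL v$ at the deep nodes and to $0$ elsewhere. By \eqref{bulk}, \eqref{sums} and Lemma \ref{lem:H2}, $\|\Gamma v_1\|\preceq\mu h^2$. The vector $\cL v_2$ is supported in a strip $S$ along $\partial\O$. By \eqref{osc}, $\|v_2\|_{0,S}\lesssim h\|v_2\|_1$, and (F3) gives
\[
\|v_2\|_1\lesssim h\|\cL v_2\|_0\lesssim\|G\|_{*,S}\preceq\mu h^{3/2}.
\]
Estimate \eqref{weak} follows by applying \eqref{layers} to $v_2$.

Assume now that all patterns are periodic and symmetric. Then $|\nabla\ell|\lesssim h^2\nu_k$, so that $F(I\ell)$ can be absorbed in the remainder of \eqref{G}. By symmetry, $q^x_{-K,-\sigma}=q^x_{K,\sigma}$, which implies \eqref{nomean}. Lemma \ref{lem:cycle} gives $q^x=\sum_{l\in\Z^d}c^x(\cdot-l)$. Here $c^x$ is balanced, conservative, Lipschitz continuous in $x$, and supported in a fixed finite set, which we may assume to be contained in $Y_0$. Let
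\[
G'=h^d\sum_{\text{blocks}}\ \sum_{l\text{ deep}}c^{x^l}(\cdot-l)J_l .
\]
Then $\cD G'=0$. Outside a strip $S$, \eqref{G} shows that $G-G'=\cO(h^{d+1}\nu_{k(K)})$ on $K$. By \eqref{sums}, $\|G'\|_{*,S}\lesssim h^{3/2}$. Hence $\|v\|_1\lesssim\|G-G'\|_*\lesssim h^{3/2}$, and \eqref{weak} follows from \eqref{layers} and \eqref{bulk}.

\medskip
\textbf{Step 3}: \emph{the mean error}.

Let $g=\E\Pi e-hu_1$ and $\psi=\nabla z_g$, which are deterministic. Let $\psi_k$ be the mean of $\psi$ on $B_k$. We have
\[
\Theta[u]=(\Gamma\widetilde e-\cR r)-\Gamma v .
\]
By \eqref{weak}, the last term contributes $\cO(\mu h^2\|g\|)$ to $\E(\Theta[u],\psi)$. By \eqref{strip} and \eqref{small.strip}, so does the first term on the cells that are not deep. For deep $k$, \eqref{bulk} and \eqref{freeze} give
\[
\sum_{k(K)=k}\int_K(\Gamma\widetilde e-\cR r)\cdot\psi
=h^{d+1}\sum_{k(K)=k}|K^{x^k}|\,\tau^{x^k}_KJ_k\cdot\psi_k+\cO\big(h^{2+d/2}Z_k\nu_k\|\psi\|_{H^1(B_k)}\big).
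\]
Take expectations, use \eqref{def:T}, and sum over $k$:
\[
\E(\Theta[u],\psi)=h\sum_{k\text{ deep}}h^d|\det M_{x^k}|\,\TT(x^k)J_k\cdot\psi_k+\cO(\mu h^2\|g\|).
\]
The sets $\Phi(hk+[0,h)^d)$, for deep $k$, partition $\O$ up to a subset of a strip, and their measures are $h^d|\det M_{x^k}|(1+\cO(h))$. As $\TT$ is Lipschitz continuous, the Poincar\'e inequality on the balls $B_k$ and \eqref{small.strip} show that the last sum is $(\TT Ju,\psi)+\cO(h\|g\|)$. Moreover, $(\TT Ju,\psi)=(u_1,g)$. By Theorem \ref{th:rep},
\[
\|g\|^2=\E(\Theta[u],\psi)-h(u_1,g)+\cO(h^2\|g\|)=\cO(\mu h^2\|g\|).
\]
This proves the theorem in the periodic case. In the random case, it remains to add \eqref{fluct.e}.
\end{proof}

\section{The O-method, and optimality of the estimates}\label{sec:examples}

\subsection{Proof of Theorem \ref{th:mpfa}}

We denote the coordinates by $(x,y)$.

\medskip
\textbf{Step 1}: \emph{the assumptions, and Part (a)}.

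On the square grid, the local systems of the O-method are invertible and give the five-point scheme. If $t_0$ is small, they remain invertible on the perturbed grids. The fluxes are then smooth functions of the data, are exact on affine functions, and satisfy (F1), (F2) and (R1)--(R3). They vanish on constants, and their coefficients differ by $\cO(t_0)$ from those of the five-point scheme. Hence $\langle F^c(v),v\rangle\ge(1-Ct_0)|v|_c^2$, both in $\O$ and in the plane. Lemma \ref{lem:cc} thus gives a scheme that follows a local rule, on a mesh with a single block.

In Part (a) the pattern is symmetric, because its reflection corresponds to the variables $(-\omega_{-k})_k$. This part is therefore a case of Theorem \ref{th:sym}.

\medskip
\textbf{Step 2}: \emph{the cell problem for Part (b)}.

We apply Theorem \ref{th:exp} with $\Phi=2\,{\rm Id}$. The frozen mesh is the grid $\Z^2$ with the vertices of $2\Z^2$ moved by $(t,0)$. Since $A$ is constant, $\TT$ is constant and only acts on $H$. It suffices to prove that
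\begin{equation}\label{goal}
\TT(\xi,H)=(0,-c_tH_{12}).
\end{equation}

The period $[-1,1]^2$ consists of two trapezoids $K_-$ and $K_+$ in $\{0<y<1\}$, and of their mirror images in $\{y<0\}$. The trapezoids are separated by the edge $\sigma_0$ from $(t,0)$ to $(0,1)$, and $K_+$ is bounded on the right by $\sigma_1=\{1\}\times(0,1)$. The cell $K_\pm$ has area $w_\pm=1\mp t/2$, a bottom edge of length $1\mp t$, and a top edge of length $1$. Its midline is
\[
x=m_\pm(y):=\pm\tfrac12+\tfrac t2(1-y),
\]
and its point $(X_\pm,Y_\pm)$ is given by
\[
X_\pm=m_\pm(Y_\pm),\qquad Y_\pm=\tfrac12+\eta_\pm,\qquad\eta_\pm=\pm\frac{\lambda t}{12w_\pm}.
\]
We note that
\begin{equation}\label{moments}
\sum_\pm w_\pm m_\pm(\tfrac12)=\sum_\pm w_\pm\eta_\pm=\sum_\pm w_\pm X_\pm=0.
\end{equation}

Let $Q$ be a quadratic form with Hessian $H$, and let $\chi$ be the corresponding corrector. For an edge $\sigma$, whose normal $n$ points right or up, let $E_\sigma$ be the approximation of $\int_\sigma\nabla Q\cdot n$ that the O-method computes from the cell values $Q(x_K)+\chi_K$, minus the exact value. By \eqref{cell} and the proof of Lemma \ref{lem:cc}, $q=-E$, and $\chi$ is determined by the balance of $E$ in each cell.

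In \eqref{def:T}, the gradients of $\chi$ have mean zero. In the mean of $\cR q$, the terms in $x_K$ vanish by balance, and the edges inside the period cancel by conservativity. What remains is
\begin{equation}\label{TE}
\TT(\xi,H)=-\tfrac12(E_{\rm right},E_{\rm top}),
\end{equation}
where $E_{\rm right}$ and $E_{\rm top}$ are the sums of the $E_\sigma$ on the right and top sides of $[-1,1]^2$. We write $E_0$ and $E_1$ for the errors on $\sigma_0$ and $\sigma_1$, and $E^b_\pm$ and $E^t_\pm$ for those on the bottom and top edges of $K_\pm$.

\medskip
\textbf{Step 3}: \emph{the functions $x^2/2$ and $y^2/2$}.

Here $\chi$ is even with respect to the lines $y=0$ and $y=1$. So is $Q$, provided that for $Q=y^2/2$ we subtract the affine function $y-\frac12$ at the vertices on $y=1$. It follows that $E^b_\pm=E^t_\pm=0$, and then $E_0=E_1$. For even data, the local gradients on the two sides of $\sigma_0$ or $\sigma_1$ are horizontal and equal. Denoting by $[\cdot]$ the difference between the right and left cells, we find
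\begin{align*}
E_\sigma[X]&=\big[\tfrac14Y^2+\tfrac14(1-Y)^2+\chi\big]&&\text{for }Q=y^2/2,\\
E_\sigma[X]&=\big[\tfrac12X^2+\chi\big]-X_\sigma[X]&&\text{for }Q=x^2/2,
\end{align*}
where $X_{\sigma_0}=t/2$ and $X_{\sigma_1}=1$. The successive abscissas are $X_-$, $X_+$ and $X_-+2$. Summing over the two edges gives $2E_0=0$ in the first case, and $2E_0=w_-X_-+w_+X_+=0$ in the second one. Hence the right-hand side of \eqref{TE} vanishes for both functions.

\medskip
\textbf{Step 4}: \emph{the function $xy$}.

Now $\chi$ is odd with respect to $y=0$ and $y=1$, and $E_{\rm right}=0$. The function $xy$ is odd with respect to $y=0$, and $xy-x$ is odd with respect to $y=1$. For odd data, the local affine functions vanish at the midpoints of the horizontal edges. In $K_\pm$, they therefore have the form
\begin{align*}
&p\,(x-m_\pm(y))+(m_\pm(\tfrac12)+b_\pm)\,y&&\text{at a bottom vertex},\\
x+{}&p\,(x-m_\pm(y))+(m_\pm(\tfrac12)+b'_\pm)(y-1)&&\text{at a top vertex}.
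\end{align*}
The slope $p$ depends on the cell and on the vertex, and the cell values impose
\[
b_\pm=\frac{\chi_\pm}{Y_\pm}-\frac t2\eta_\pm,\qquad b_\pm'=-\frac{\chi_\pm}{1-Y_\pm}-\frac t2\eta_\pm .
\]
Let $\delta=b_+-b_-$, $\delta'=b'_+-b'_-$ and $\kappa=1+t^2/2$. On $\sigma_0$ we have $|\sigma_0|n=(1,t)$. The continuity of the value and of the flux on this edge read
\begin{align*}
w_-p_-+w_+p_+&=1+\delta,&\kappa(p_+-p_-)&=-t(1+\delta)&&\text{(bottom)},\\
w_-p_-+w_+p_+&=-(1+\delta'),&\kappa(p_+-p_-)&=-t(1+\delta')&&\text{(top)}.
\end{align*}
Thus $p_\pm=\frac{1+\delta}2(1\mp tw_\mp/\kappa)$ at the bottom, and $p_\pm=\frac{1+\delta'}2(-1\mp tw_\mp/\kappa)$ at the top. On both sides of $\sigma_1$, we find in the same way $p=\frac{1-\delta}2$ at the bottom and $p=-\frac{1-\delta'}2$ at the top.

The exact values of $\int_\sigma\nabla Q\cdot n$ are $\frac{1+t^2}2$ on $\sigma_0$, $\frac12$ on $\sigma_1$, $(1\mp t)m_\pm(0)$ on the bottom edges and $m_\pm(1)$ on the top edges. With $\zeta=t^2/(8\kappa)$ and \eqref{moments}, we obtain
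\begin{gather*}
E_0=\frac\kappa4(\delta-\delta')+\frac t4\sum_\pm w_\pm(b_\pm+b'_\pm)-\frac{t^2}2,\qquad E_1=-\frac14(\delta-\delta'),\\
E^b_\pm=(1\mp t)\big(b_\pm\mp\zeta(1+\delta)w_\mp\big),\qquad E^t_\pm=b'_\pm\mp\zeta(1+\delta')w_\mp .
\end{gather*}
The balance equations $E^b_\pm-E^t_\pm=\pm(E_1-E_0)$ become
\[
4\chi_\pm=\pm\Big(\frac{t^2}2-2(\chi_+-\chi_-)\Big)+\cO(|t|\,|\chi|+|t|^3),
\]
whence $\chi_\pm=\pm t^2/16+\cO(t^3)$.

Adding the two balance equations shows that $E_{\rm top}=\sum_\pm E^t_\pm=\sum_\pm E^b_\pm$. Set $c_t=E_{\rm top}/2$. Since $1\mp t=w_\pm\mp t/2$ and $1=w_\pm\pm t/2$,
\[
4c_t=\sum_\pm(E^b_\pm+E^t_\pm)=\sum_\pm w_\pm(b_\pm+b_\pm')-\Big(\frac12-\zeta\Big)t(\delta-\delta').
\]
We have $b_\pm+b'_\pm=-t\eta_\pm-8\eta_\pm\chi_\pm+\cO(t^5)$ and $\delta-\delta'=4(\chi_+-\chi_-)+\cO(t^4)$. Using \eqref{moments} once more,
\[
4c_t=-\Big(\frac{2\lambda}3+2\Big)t(\chi_+-\chi_-)+\cO(t^4)=-\frac{3+\lambda}{12}t^3+\cO(t^4).
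\]
With \eqref{TE} and Step 3, this proves \eqref{goal}.\qed

\subsection{The logarithm in dimension two}\label{sec:log}

Let $\O=(0,1)^2$ and $A={\rm Id}$. Consider an HMM scheme on the square grid, with the identity as stabilisation matrix and with
\[
x_K=\overline x_K+(h\omega_K/4,0),
\]
where $\overline x_K$ is the centre of $K$ and the $\omega_K$ are independent uniform signs. Theorem \ref{th:sym}(b) applies. Take $u=|x|^2/2$. Since $\Gamma=0$, we have on $K$
\[
\Theta[u]=-\cR\overline F[u]-\nabla_KIu=2(\overline x_K-x_K)=-(h\omega_K/2,0).
\]
Let $W$ be as in Remark \ref{rem:W}, and let $\phi_m=2\sin(\pi m_1x_1)\sin(\pi m_2x_2)$ for $m_1,m_2\ge1$. If $|m|\le c/h$ with $c$ small, the projection of $\partial_1\phi_m$ on piecewise constant functions keeps at least half of its norm. Hence
\[
\E(W,\phi_m)^2=\frac{h^2}{4\pi^4|m|^4}\sum_K\Big(\int_K\partial_1\phi_m\Big)^2\gtrsim\frac{h^4m_1^2}{|m|^4}.
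\]
Summing over these $m$ gives $\E\|W\|^2\gtrsim h^4|\ln h|$ for small $h$. By Remark \ref{rem:W}, $\E\|\Pi e[u]\|^2\gtrsim h^4|\ln h|$ as well. The factor $\mu_h$ is thus needed in Theorem \ref{th:sym}(b) and, since $\E W=0$, in Theorem \ref{th:fluct}.

\section{Conclusion}\label{sec:concl}

Linear exactness, conservativity and coercivity do not imply that a finite volume scheme has order two in $L^2$ norm, even when its cell points are the centres of mass. The error has a first-order part, which is present for the MPFA O-method on grids arbitrarily close to the square grid. On any regular family of meshes, this part is negligible for all smooth solutions exactly when it is negligible for cubic polynomials.

A central symmetry of the mesh, or only of its law, removes the first-order part for every scheme of our class that follows a local rule. This accounts for the order two observed on uniformly refined meshes and on randomly perturbed grids, up to a factor $|\ln h|^{1/2}$ for the latter in dimension two. It also means that tests on these meshes cannot reveal a loss of order. A cubic solution on a periodic mesh without a centre of symmetry is a more demanding test.

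\section{Appendix: technical results}\label{sec:appen}

The meshes in this section are quasi-uniform. Let $B$ be an open ball of radius $\kappa h$ and let $v\in X_0$. Consider the values of $v$ on the cells that meet $B$ and on their faces, together with $0$ if $B\not\subset\O$. Any two of these values $a$ and $b$ satisfy
\begin{equation}\label{osc}
|a-b|\lesssim h^{1-d/2}\|v\|_{1,B},
\end{equation}
with a constant that also depends on $\kappa$. Indeed, the number of these cells is bounded, and they are connected through their faces because $B\cap\O$ is convex. If $B$ meets $\partial\O$, one of them has a boundary face.

\begin{lemma}[Local Poincar\'e inequalities]\label{lem:poinc}
Let $B_s=B(x,s)$, where $s\ge Ch$ with $C$ large enough (and $s$ is small if $\O$ is a torus). Let $(D_1,D_2)$ be either the pair of balls $(B_{3s},B_{8s})$, or the pair of annuli $(B_{3s}\setminus B_{s/2},B_{8s}\setminus B_{s/8})$. For all $v\in X_0$ there is $m\in\R$, equal to $0$ if $B_{2s}\not\subset\O$, such that
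\[
\|v-m\|_{0,D_1}\lesssim s\|v\|_{1,D_2}.
\]
\end{lemma}

\begin{proof}
Let $D=B_{4s}$ in the first case, and $D=B_{4s}\setminus B_{s/4}$ in the second one. Extend $\Pi v$ by zero, and let $V$ be its mollification at scale $h$. By \eqref{osc},
\[
\|\nabla V\|_{L^2(D)}+h^{-1}\|V-\Pi v\|_{L^2(D)}\lesssim\|v\|_{1,D_2}.
\]
If $B_{2s}\subset\O$, let $m$ be the mean of $V$ on $D$. Otherwise, by convexity, some half-space at distance at most $2s$ from $x$ is disjoint from $\O$. Then $V$ vanishes on a fixed proportion of $D$, and we take $m=0$. In both cases, the Poincar\'e inequality on $D$ gives $\|V-m\|_{L^2(D)}\lesssim s\|\nabla V\|_{L^2(D)}$. We conclude with
\[
\|v-m\|_{0,D_1}\lesssim\|\Pi v-m\|_{L^2(D)}+h\|v\|_{1,D_1}.\qedhere
\]
\end{proof}

\begin{lemma}[Norms on small sets]
Let $\psi\in H^1(\O)$, $s\ge h$, and let $\rho$ be the distance to a fixed finite union of hyperplanes. Then
\begin{align}
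\|\psi\|_{L^2(\O\cap B(x,s))}&\lesssim\mu_hs\|\psi\|_{H^1(\O)},\label{small.ball}\\
\|\psi\|_{L^2(\O\cap\{\rho\le s\})}&\lesssim s^{1/2}\|\psi\|_{H^1(\O)}.\label{small.strip}
\end{align}
\end{lemma}

\begin{proof}
Extend $\psi$ to $\R^d$. If $d=3$, \eqref{small.ball} follows from H\"older's inequality and $H^1\subset L^6$. If $d=2$, the Sobolev inequality $\|\psi\|_{L^p}\lesssim p^{1/2}\|\psi\|_{H^1}$ bounds the left-hand side by $Cs^{1-2/p}p^{1/2}\|\psi\|_{H^1}$, and we take $p=2+|\ln h|$. For \eqref{small.strip}, integrate the trace inequality over parallel hyperplanes.
\end{proof}

The last lemma was used to connect the blocks in the proof of Theorem \ref{th:exp}.

\begin{lemma}\label{lem:cycle}
On a periodic pattern, let $q$ be a periodic, balanced and conservative family such that
\begin{equation}\label{nomean}
\sum_{k(K)=0}\ \sum_{\sigma\in\edges_K}q_{K,\sigma}(y_\sigma-y_K)=0.
\end{equation}
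Then $q=\sum_{l\in\Z^d}c(\cdot-l)$, where $c$ is balanced and conservative, depends linearly on $q$, and is supported in a finite set independent of $q$.
\end{lemma}

\begin{proof}
Consider the graph whose vertices are the nodes, and whose arcs go from each cell to its faces. It is connected, and $\Z^d$ acts freely on it with a finite quotient. The family $q$ is a circulation on this quotient. It is therefore a real combination $\sum_ja_j\gamma_j$ of closed walks $\gamma_j$ based at a common vertex.

Each $\gamma_j$ lifts to a walk whose endpoints differ by some $k_j\in\Z^d$, and \eqref{nomean} says that $\sum_ja_jk_j=0$. The real solutions $(a_j)$ of this system are spanned by its integer solutions, so we can assume that the $a_j$ are integers. Following each $\gamma_j$ in turn, $a_j$ times, we obtain a closed walk whose lift is closed. This lift is a finitely supported circulation $c$, whose translates add up to $q$. Finally, choose $c$ for each element of a basis of the finite-dimensional space of admissible $q$, and extend by linearity.
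\end{proof}

\end{document}
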